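\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Sharp conditions for Rad\'o's theorem]{Sharp conditions for Rad\'o's theorem for the $p(x)$-Laplacian}
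\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B60, Secondary 35J92, 35D40, 35B50}

\begin{abstract}
We study the removability of level sets for the equation
\[
\diver\big((M(x)Du\cdot Du)^{(p(x)-2)/2}M(x)Du\big)=0 .
\]
Suppose that $M$ is square Dini continuous and $p$ is vanishing $\log$-H\"older continuous. We prove that a continuous function which solves the equation outside its zero set, and is differentiable at its zeros, is a solution everywhere. Both conditions are sharp: there are $C^1$ counterexamples for a $\log$-H\"older exponent, and for linear equations with any concave modulus that is not square Dini. This answers a question of Juutinen, Lukkari, and Parviainen. A boundary point lemma for arbitrary open sets follows.
\end{abstract}

\maketitle

\section{Introduction}

Most removability theorems require the exceptional set to be small. Rad\'o's theorem \cite{Rado} makes no assumption on its size, and asks instead that the function vanish on it. The version for harmonic functions states that a $C^1$ function which is harmonic outside its zero set is harmonic; see Kr\'al \cite{Kral} and also \cite{Pok}. For the $p$-Laplacian this was proved by Kilpel\"ainen \cite{Kil} in the plane and by Juutinen and Lindqvist \cite{JL04,JL05} in all dimensions.

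Juutinen, Lukkari, and Parviainen \cite{JLP} obtained the same result for
\begin{equation}\label{eq:px}
\diver(\abs{Du}^{p(x)-2}Du)=0
\end{equation}
when $p\in C^1$, as the main application of their equivalence theorem for weak and viscosity solutions. Siltakoski \cite{Sil} treated the normalized equation with a Lipschitz exponent. These proofs use the equation in non-divergence form. It was left open in \cite[Section 7]{JLP} whether level sets are removable for \eqref{eq:px} when $p$ is only continuous.

We answer this question and find the threshold of continuity, for the more general equation
\begin{equation}\label{eq:main}
\diver A(x,Du)=0,\qquad A(x,\xi)=(M(x)\xi\cdot\xi)^{(p(x)-2)/2}M(x)\xi .
\end{equation}
Let $\omega_M$ and $\omega_p$ be moduli of continuity of the matrix $M$ and of the exponent. Our main result, Theorem \ref{thm:main}, says that level sets are removable if
\begin{equation}\label{eq:hyp}
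\int_0^1\omega_M(r)^2\,\frac{\mathrm{d}r}{r}<\infty
\qquad\text{and}\qquad
\lim_{r\to0}\omega_p(r)\log\frac1r=0 .
\end{equation}
Solutions of such equations need not be $C^1$, so we assume only that $u$ is continuous, and differentiable at its zeros.

Theorem \ref{thm:ex} shows that neither condition can be relaxed. Removability fails for \eqref{eq:px} with an exponent satisfying $\omega_p(r)\le C/\log(1/r)$, even for a function $u\in C^{1,\alpha}$. Thus it fails in the standard class of the variable exponent theory. It also fails for $\diver(b(x)Du)=0$, where the scalar $b$ has any prescribed concave modulus that is not square Dini. To our knowledge, the square Dini threshold is new already for linear equations.

The classical proofs rest on arguments of Hopf type. For equations in divergence form, the boundary point lemma needs a Dini condition on the coefficients, see \cite{AN}, and it is false under \eqref{eq:hyp}. A first order argument loses a factor $1-C\omega(r)$ at each dyadic scale, while we can afford only $1-C\omega(r)^2$. We therefore work with the whole contact set of an obstacle problem instead of a single touching point.

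The plan is the following. If removability fails, a blow-up produces test functions that violate the viscosity inequality of the frozen equation at arbitrarily small scales. We choose one whose slope is almost maximal relative to a gauge built from \eqref{eq:hyp}, and use it as boundary data in an obstacle problem. If the violation has size $\kappa$, the Riesz measure of the solution must have mass of order $\kappa$. On the other hand, maximality and a square function estimate show that the mass is $O(\kappa^2)$.

Several tools are borrowed. Obstacle problems were used for removability by Kilpel\"ainen and Zhong \cite{KZ}. The linearization by compactness follows De Silva \cite{DeS}, and the stopping time follows David and Semmes \cite{DS}. The integrations by parts are of the kind used by Kenig and Pipher \cite{KP}. The square Dini condition is familiar from the work of Fabes, Jerison, and Kenig \cite{FJK} on elliptic measure. Our examples come from orthogonal coordinate nets, as do the operators of David and Mayboroda \cite{DM} and Perstneva \cite{Per}.

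\tableofcontents

\section{The operator and the space $W^{1,p(x)}$}

Let $\Omega\subset\R^n$, $n\ge2$, be open. Let $p\colon\Omega\to(1,\infty)$, and let $M(x)$ be symmetric and positive definite. Except in Section \ref{sec:ex}, we assume that $M$ and $p$ locally have nondecreasing moduli of continuity satisfying \eqref{eq:hyp}. Then smooth functions are locally dense in $W^{1,p(x)}$ and the Poincar\'e inequality holds, see \cite{DHHR}. We write $B_r=B(0,r)$ and $x=(x',x_n)$.

Given a point $x_1$, numbers $r,a>0$, and a rotation $R$, we \emph{rescale} a function $w$ by
\[
\tilde w(x)=\frac{w(X)}{ar},\qquad X=x_1+rRx .
\]
This turns \eqref{eq:main} into an equation of the same form, with
\begin{equation}\label{eq:resc}
\tilde p(x)=p(X),\qquad \tilde M(x)=a^{2(p(X)-p(x_1))/p(X)}R^TM(X)R .
\end{equation}
Rescaling \emph{at $(x_1,r,\xi)$} means that $a=\abs\xi$ and $Re_n=\xi/\abs\xi$.

Fix $p_0\in(1,\infty)$. We call an operator \emph{$\delta$-flat} if $\abs{M-I}+\abs{p-p_0}\le\delta$ and the pair $(M,p)$ has a nondecreasing modulus of continuity $\varpi\le\delta$. For $\xi\ne0$ let
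\[
L_\xi\varphi=\Delta\varphi+(p_0-2)\abs\xi^{-2}D^2\varphi\,\xi\cdot\xi .
\]
We put $L=L_{e_n}=\diver(\LL D\,\cdot\,)$, where $\LL=\operatorname{diag}(1,\dots,1,p_0-1)$. We also fix a mollifier $\eta\in C_0^\infty(B_1)$ that depends only on $\LL^{-1}x\cdot x$. It is even in each variable, and $h*\eta=h$ whenever $Lh=0$.

\section{Notions of solutions and violations}

Solutions and subsolutions of \eqref{eq:main} are understood in the weak sense and, unless otherwise stated, are continuous. A subsolution $w$ has the Riesz measure $\mu_w=\diver A(x,Dw)\ge0$, and we write $K_w=\supp\mu_w$. Under rescaling,
\begin{equation}\label{eq:mass}
\mu_w(x_1+rRE)=a^{p(x_1)-1}r^{n-1}\mu_{\tilde w}(E).
\end{equation}
We call $w$ \emph{pinned} if $w=0$ on $K_w$.

Let $w\in W^{1,p(x)}(D)$ be a solution outside a relatively closed set $K\subset D$. Then any continuous $0\le\varphi\in W_0^{1,p(x)}(D)$ that vanishes on $K$ is an admissible test function. Indeed, it is the limit of $\min\{(\varphi-1/j)_+,(\varphi_j)_+\}$, where $\varphi_j\in C_0^\infty(D)$ tend to $\varphi$.

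Suppose now that $D$ is a ball, that $u\in W^{1,p(x)}(D)$ is continuous and a solution outside a closed set $S$, and that
\begin{equation}\label{eq:lin}
\abs{u}\le C_0\dist(\cdot,S)\quad\text{in }D .
\end{equation}

\begin{definition}
A \emph{minorant} of $u$ is a pinned subsolution $w$ in a ball $D'\subset D$ such that $w\le u$ and $K_w\subset S$.
\end{definition}

\begin{lemma}\label{lem:obs}
Let $g\in W^{1,p(x)}(D')$ and $g\le u$. There is a locally H\"older continuous minorant $w$ with $w-g\in W^{1,p(x)}_0(D')$. If $g\le w_0$ for a minorant $w_0$ defined near $\overline{D'}$, then $w\le w_0$.
\end{lemma}

\begin{proof}
Let $\psi=2C_0\dist(\cdot,S)$. Minimize $\int p^{-1}(MDw\cdot Dw)^{p/2}\ud x$ among the functions $w\le\psi$ with boundary values $g$. The minimizer is a subsolution. Comparing it with $\psi-(\psi-w+\varphi)_+$ shows that $\psi-w$ is a quasiminimizer of $\int(1+\abs{Dv}^{p(x)})\ud x$. Such quasiminimizers are locally H\"older continuous when $p$ is $\log$-H\"older \cite{FZ}. Hence so is $w$, and $w$ is a solution in $\{w<\psi\}$.

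Since $w\le0$ on $S$, we may test the equations of $w$ and $u$ with $(w-u)_+$. Strict monotonicity gives $w\le u$. Thus $\{w=\psi\}\subset S\cap\{w=0\}$, and $w$ is a minorant. Testing with $(w-w_0)_+$ gives the last claim.
\end{proof}

The next notion is a quantitative failure of the viscosity supersolution property for the $p_0$-Laplacian. It depends on two parameters, $\kappa>0$ and $\Lambda\ge\Lambda_0:=(n+p_0-1)/(p_0-1)$.

\begin{definition}
A \emph{violation} of $w$ is a triple $(x,r,\xi)$, where $\xi\ne0$ and $w$ is defined near $\overline B(x,r)$, such that
\[
w(x+y)\ge w(x)+\xi\cdot y+\frac{\kappa\abs\xi}{r}\,Q(y)\qquad\text{for }\abs y\le r
\]
for some quadratic form $Q$ with $\abs{Q(y)}\le\Lambda\abs y^2$ and $L_\xi Q\ge1$. We call $r$ its \emph{radius} and $\abs\xi$ its \emph{slope}.
\end{definition}

Rescaling preserves violations. It divides radii by $r$ and slopes by $a$.

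\section{Removability of the zero set}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Let $u\in C(\Omega)$ be a weak solution of \eqref{eq:main} in $\{u\ne0\}$, and let $u$ be differentiable at every point of $\{u=0\}$. Then $u$ is a weak solution in $\Omega$.
\end{theorem}

The proof uses the lemmas of Section \ref{sec:lem} and the following covering estimate, which is proved in Section \ref{sec:cov}. For a function $w$ on $B_{10}$ and $y\in\overline B_1$, let
\[
s(y)=\sup\Big\{s\le9:\ \sup_{x\in B(y,s)}\abs{w(x)-(x_n-y_n)}>\eps s\Big\},
\]
with $s(y)=0$ if there is no such $s>0$.

\begin{proposition}\label{prop:cov}
For every sufficiently small $\eps>0$ there are $C_1,\gamma_1>0$, depending only on $n,p_0,\eps$, with the following property. Let $\eps_0,\kappa,\delta,t\in(0,\gamma_1]$. Let $w$ be a pinned subsolution of a $\delta$-flat operator in $B_{10}$, with
\[
0\in K_w,\qquad \abs{w-x_n}\le\eps_0,\qquad \int_t^1\varpi(s)^2\,\frac{\mathrm{d}s}{s}\le\delta^2 .
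\]
Suppose that $w$ has no violation with radius at most $1$ and slope in $[1+\kappa,2]$. Then $\{y\in K_w\cap\overline B_1:s(y)>t\}$ is covered by balls $B(y_i,r_i)$ with $y_i\in K_w\cap\overline B_1$, $r_i\ge s(y_i)$, and
\[
\sum_ir_i^{n-1}\le C_1(\eps_0+\kappa+\delta)^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: A minorant with nonzero measure.}
The functions $(\pm u-1/j)_+$ are subsolutions, so the Caccioppoli inequality gives $u\in W^{1,p(x)}_{\rm loc}(\Omega)$. Let $S\subset\{u=0\}$ be the complement of the largest open set where $u$ is a solution, and suppose that $S\neq\emptyset$. The relatively closed sets
\[
\{y\in S:\ \abs{u(x)}\le j\abs{x-y}\text{ whenever }\abs{x-y}<1/j\}
\]
cover $S$. By Baire's theorem, \eqref{eq:lin} holds in some ball $D\Subset\Omega$ centered on $S$.

Apply Lemma \ref{lem:obs} to $u$ and to $-u$, each with its own boundary values. If both minorants were solutions, $u$ would lie between two solutions with the same boundary values, and would be a solution in $D$. So, after a change of sign, $u$ has a H\"older continuous minorant $w$ with $\mu_w\ne0$.

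\smallskip
\emph{Step 2: Violations at small scales.}
By the Besicovitch differentiation theorem, there is $x_0\in K_w$ at which both Lebesgue measure and $\mu_{w_+}$ have finite density with respect to $\mu_w$. We change variables affinely so that $x_0=0$ and $M(0)=I$, take for $D$ a small ball centered at $0$, adjust $C_0$, and set $p_0=p(0)$. Then, for some $\lambda_0\ge1$, $c>0$, and all small $r$,
\begin{equation}\label{eq:typ}
\mu_w(B_{\lambda_0r})\ge c\,\big(r^n+\mu_{w_+}(B_r)\big).
\end{equation}
Let $m(r)=\sup_{B_r}\abs w$ and $p^-=\inf_Dp$. If $m(r)\le r$, the Caccioppoli inequality gives $\mu_w(B_{r/2})\le Cr^{n-1}(m(r)/r)^{p^--1}$. Hence $m(r)\ge r^k$ for some $k\ge2$ and all small $r$.

By a \emph{blow-up} we mean a locally uniform limit of functions
\[
V_j(x)=\frac{w(x_j+r_jx)-w(x_j)}{a_jr_j},\qquad x_j\to0,\quad r_j\to0,\quad r_j^k\le a_j\le r_j^{-k}.
\]
By \eqref{eq:hyp}, the coefficients \eqref{eq:resc} tend to $(I,p_0)$. So blow-ups are $p_0$-subharmonic, by Lemma \ref{lem:stab}. We claim that some blow-up is not $p_0$-harmonic.

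Since $m(r)\ge r^k$, there are $r_j\to0$ with $m(8\lambda_0r_j)\le Cm(r_j)$. Let $W_j(x)=w(r_jx)/m(r_j)$ and $d(x)=8\lambda_0-\abs x$. With $\alpha\in(0,1)$ a H\"older exponent of $w$, put
\[
H_j=\sup_{0<\abs{x-y}\le d(x)/2}d(x)^\alpha\,\frac{\abs{W_j(x)-W_j(y)}}{\abs{x-y}^\alpha}.
\]
Suppose that $H_j\to\infty$, and choose $x_j,y_j$ realizing half of the supremum. Then $s_j=\abs{x_j-y_j}=o(d(x_j))$ and $\abs{W_j(y_j)-W_j(x_j)}\ge s_j$. The functions
\[
\frac{W_j(x_j+s_jx)-W_j(x_j)}{\abs{W_j(y_j)-W_j(x_j)}}
\]
subconverge to a nonconstant blow-up on $\R^n$ with finite $C^\alpha$ seminorm. By the interior gradient estimate, it is not $p_0$-harmonic.

Otherwise $W_j$ subconverges to a blow-up $W$ with $W(0)=0$ and $\sup_{B_1}\abs W=1$. If $W$ were $p_0$-harmonic, then by \eqref{eq:typ} and Lemma \ref{lem:stab} so would be $W_+$ in $B_2$. The strong maximum principle, applied first to $W_+$ and then to $W$, would give $W=0$ in $B_2$. This proves the claim.

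Let $V=\lim V_j$ be a blow-up that is not $p_0$-harmonic, and hence not a weak supersolution. By \cite{JLM}, a continuous function is a weak supersolution of the $p_0$-Laplace equation if and only if it is a viscosity supersolution, where only test functions with nonzero gradient are used. Thus a quadratic polynomial $\varphi$ touches $V$ strictly from below at a point $x_*$, with $D\varphi(x_*)\neq0$ and $L_{D\varphi}\varphi\ge c>0$ near $x_*$.

The functions $V_j-\varphi$ have minima over a fixed ball at points $z_j\to x_*$. Let $\xi_j=D\varphi(z_j)$, and let $cQ$ be the quadratic part of $\varphi$. For small $\kappa$ and large $j$, the triple $(z_j,\kappa\abs{\xi_j}/c,\xi_j)$ is a violation of $V_j$. Since $V$ is not $p_0$-harmonic near $x_*$, the sets $K_{V_j}$ accumulate at $x_*$, and \eqref{eq:lin} gives $\limsup a_j\abs{\xi_j}\le C_0$. We have proved:
\begin{equation}\label{eq:start}
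\parbox{.84\textwidth}{There is $\Lambda\ge\Lambda_0$ such that, for every small $\kappa$, the minorant $w$ has violations with centers tending to $0$, radii $r\to0$, and slopes in $[r^{k+1},4C_0]$.}
\end{equation}
We fix this $\Lambda$.

\smallskip
\emph{Step 3: An extremal violation.}
Fix $\eps$ so small that Proposition \ref{prop:cov} and Corollary \ref{cor:dec} apply. A small $\eps_0$, independent of $\kappa$, will be fixed in Step 4. Let $\kappa$ be much smaller than $\eps_0$, and put $\delta=\kappa^2$. Constants $C$ below do not depend on $\kappa$.

Shrink $D$ so that $\abs{M-I}+\abs{p-p_0}\le\delta/2$ in $D$. Let $r_0$ be the radius of a violation in $D$ given by \eqref{eq:start}; we take it small depending on $\kappa$. For a suitable constant $C$, put
\[
\omega(s)=C\big(\omega_M(s)+\omega_p(s)\log(1/r_0)\big).
\]
By \eqref{eq:hyp} and \eqref{eq:resc}, every rescaling in $D$ with $r\le r_0$ and $a\in[r_0^{k+2},4C_0]$ gives an operator that is $\delta$-flat within $B_{10}$, with
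\[
\varpi(s)=\omega(r\min\{s,20\})\le\delta^2.
\]
Define $\Gamma$ by $\exp(-\Gamma\delta^2/2)=\kappa^{4/(p_0-1)}$, and let
\[
\phi(s)=r_0^{k+1}\exp\Big(-\Gamma\int_s^{r_0}\omega(\sigma)^2\,\frac{\mathrm{d}\sigma}{\sigma}\Big),\qquad 0<s\le r_0 .
\]
By \eqref{eq:hyp}, $\int_0^{r_0}\omega^2\ud\sigma/\sigma=o(\log(1/r_0))$. So $\phi\ge r_0^{k+2}$ if $r_0$ is small. This lower bound is the decisive use of \eqref{eq:hyp}.

Consider all violations of all minorants with radius $r\le r_0$ and slope $a\le4C_0$. The supremum of $a/\phi(r)$ over this class is finite and at least $1$. Choose a violation $(\bar x,\bar r,\bar\xi)$ of a minorant $w_0$ whose ratio is at least $1$ and exceeds $1/(1+\kappa)$ times the supremum. Let $\bar a=\abs{\bar\xi}$ and $\theta(s)=\bar a\phi(s)/\phi(\bar r)$. Then $\theta$ is nondecreasing, $\theta\ge r_0^{k+2}$, and
\begin{equation}\label{eq:ext}
\parbox{.84\textwidth}{no minorant has a violation with radius $s\le\bar r$ and slope in $[(1+\kappa)\theta(s),4C_0]$.}
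\end{equation}

From now on, $w$ denotes the minorant in $B(\bar x,\bar r)$ whose boundary values are given by the polynomial of this violation. Write $\mu=\mu_w$ and $K=K_w$. After rescaling at $(\bar x,\bar r,\bar\xi)$, the polynomial is $P=\ell+\kappa Q$, where $\ell$ is affine, $D\ell=e_n$, and $LQ\ge1$. We claim that
\begin{equation}\label{eq:trap}
\kappa Q-C\kappa^2\le\tilde w-\ell\le C\kappa\quad\text{in }B_1,\qquad \tilde w(0)\le\ell(0).
\end{equation}
The last inequality holds because $w\le w_0$. For the first, we may test with $(P-\tilde w-h)_+$, $h>0$, since $w=u$ on $K$. Now $\tilde A(x,DP)=e_n+\kappa\LL DQ+O(\kappa^2)$ and $LQ\ge0$. With \eqref{eq:vec} below we get
\[
\int_{E_h}\abs{D(P-\tilde w)}\ud x\le C\kappa^2\abs{E_h},\qquad E_h=\{P-\tilde w>h\}.
\]
By the Sobolev inequality, $(h'-h)\abs{E_{h'}}^{1-1/n}\le C\kappa^2\abs{E_h}$ for $h'>h$, and iteration gives $P-\tilde w\le C\kappa^2$. The upper bound follows in the same way from the test function $(\tilde w-\ell-\Lambda\kappa-h)_+$.

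\smallskip
\emph{Step 4: The mass is quadratically small.}
We show that
\begin{equation}\label{eq:small}
\mu_{\tilde w}(B_{1/4})\le C\kappa^2 .
\end{equation}
Call $B(y,s)$ a \emph{flat ball} with slope $b$ if $y\in K$, $B(y,10s)\subset B(\bar x,\bar r)$, and there is $\xi$ with $b=\abs\xi\ge\theta(s)$ such that
\[
\abs{w(x)-\xi\cdot(x-y)}\le\eps_0bs\quad\text{in }B(y,10s).
\]
By \eqref{eq:lin}, $b\le2C_0$. Put $q=p(\bar x)-1$, so that $q\ge(p_0-1)/2$. If $r_0$ is small, $b^{p(y)-1}$ and $b^q$ differ at most by a factor $2$. By Lemma \ref{lem:lin} and \eqref{eq:mass}, a flat ball has $\mu(B(y,s))\le Cb^qs^{n-1}$. Therefore
\[
\mathfrak M=\sup\Big\{\frac{\mu(B(y,s))}{\theta(s)^qs^{n-1}}:\ B(y,s)\text{ is flat}\Big\}<\infty .
\]
We need to bound $\mathfrak M$ independently of $\kappa$.

Take a flat ball and rescale at $(y,s,\xi)$. We describe sets and radii in the rescaled variables, but keep the original measure $\mu$. By \eqref{eq:ext}, Proposition \ref{prop:cov} applies. Let
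\[
G_t=\{z\in K\cap\overline B_1:s(z)\le t\}.
\]
For $z,\hat z\in G_t$ we have $\abs{z_n-\hat z_n}\le\eps\max\{t,\abs{z-\hat z}\}$. So $G_t$ is covered by $Ct^{1-n}$ balls of radius $t$ centered on it. There are two cases.

Suppose first that $\int_0^1\varpi^2\ud\sigma/\sigma\le\delta^2$. Then $t$ may be taken arbitrarily small, and $\mu(G_t)\to\mu(G_0)$. We check that $\mu(G_0)=0$. Let $z$ be a point of $G_0$, in the original variables. By Lemma \ref{lem:stab}, the functions $w(z+\sigma x)/\sigma$ subconverge, as $\sigma\to0$, to a subsolution $W$ of the equation frozen at $z$. It is positive somewhere, and
\[
-C\abs x\le W(x)\le Du(z)\cdot x .
\]
Thus $Du(z)\neq0$, and the upper semicontinuous representative of $W$ touches this linear function at $0$. Hopf's barrier argument for the frozen equation shows that they coincide. Hence $\mu(B(z,\sigma))=o(\sigma^{n-1})$. As $\mathcal H^{n-1}(G_0)<\infty$, we get $\mu(G_0)=0$.

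In the other case, choose $t<s_1<1$ so that the integrals of $\varpi^2\ud\sigma/\sigma$ over $(t,s_1)$ and over $(s_1,1)$ both equal $\delta^2/2$. Since $\varpi\le\delta^2$, both $s_1$ and $t/s_1$ are at most $\exp(-1/(2\delta^2))$. Moreover, $\theta(ss_1)=\kappa^{4/(p_0-1)}\theta(s)$. By \eqref{eq:ext}, there is no violation with radius at most $s_1$ and slope in $[1/2,2]$. For small $\kappa$, Corollary \ref{cor:dec} then shows that the balls of radius $t$ centered on $G_t$ are flat. Consequently
\begin{equation}\label{eq:good}
\mu(G_t)\le C\mathfrak M\,\theta(st)^qs^{n-1}\le C\mathfrak M\kappa^2\theta(s)^qs^{n-1}.
\end{equation}
This bound also holds in the first case, for small $t$.

The rest of $K\cap\overline B_1$ is covered by the balls $B(y_i,r_i)$ of Proposition \ref{prop:cov}. Their radii are small when $\eps_0$ is small. If $b\ge4\theta(s)$, then Corollary \ref{cor:dec} applies with $s_1=1$ and bounds the flatness on $B(y_i,10r_i)$ by $Cr_i^\alpha\eps_0+C\kappa\le\eps_0/40$. So these balls are flat as well, and
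\[
\mu(B(y,s))\le C(\eps_0^2+\kappa^2)\,\mathfrak M\,\theta(s)^qs^{n-1}\le\tfrac12\mathfrak M\,\theta(s)^qs^{n-1}
\]
once $\eps_0$ is fixed small enough. If $b<4\theta(s)$, then $\mu(B(y,s))\le C\theta(s)^qs^{n-1}$ directly. It follows that $\mathfrak M\le C$.

Finally, let $y\in K\cap B(\bar x,\bar r/4)$. By \eqref{eq:trap}, the ball $B(y,\bar r/20)$ is flat with slope $\bar a$, and Proposition \ref{prop:cov} applies to it with $C\kappa$ in place of $\eps_0$. We estimate the mass of each $B(y_i,r_i)$ by Lemma \ref{lem:lin}, and the mass of $G_t$ by \eqref{eq:good}. This gives $\mu(B(y,\bar r/20))\le C\kappa^2\bar a^q\bar r^{n-1}$, and \eqref{eq:small} follows.

\smallskip
\emph{Step 5: The contradiction.}
Carry out Steps 3 and 4 for a sequence $\kappa_j\to0$, and let $F_j=(\tilde w_j-\ell_j)/\kappa_j$. By \eqref{eq:trap}, \eqref{eq:small}, and Lemma \ref{lem:lin}, a subsequence converges in $L^1_{\rm loc}$ to a function $F$ with $LF=0$ in $B_{1/4}$. Also $F\ge Q$ for a quadratic form with $LQ\ge1$. Hence $F(0)>0$, while $F_j(0)\le0$.

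Apply Lemma \ref{lem:app} in $B_{8\lambda}$, dilated to $B_8$, with $\beta=C\kappa_j/\lambda$. If $K$ misses $B_{5\lambda}$, we are in case (i). Otherwise $\bar a\le2C_0$, and we are in case (iii) by \eqref{eq:ext}. The norm appearing there is at most $C\kappa_j$ for large $j$, with $C$ independent of $\lambda$, because $F$ is smooth near $0$. So $F_j$ is within $C\sigma+CC_\sigma\lambda$ of an $L$-harmonic function in $B_{4\lambda}$. The mean value property gives
\[
\liminf_{j\to\infty}F_j(0)\ge F(0)-C\sigma-CC_\sigma\lambda .
\]
This is positive if first $\sigma$ and then $\lambda$ is small, a contradiction.
\end{proof}

\section{Three lemmas for subsolutions}\label{sec:lem}

The first lemma is a form of the stability theorem of Boccardo and Murat \cite{BM}.

\begin{lemma}\label{lem:stab}
Let $w_j$ be locally uniformly bounded subsolutions for operators $A_j$ whose coefficients converge locally uniformly to constants $(M,p)$. A subsequence converges in $L^1_{\rm loc}$ to a possibly discontinuous subsolution $W$ of the limit equation, and $\mu_{w_j}\to\mu_W$ weakly.
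\end{lemma}

\begin{proof}
By the Caccioppoli inequality, $\int\abs{Dw_j}^{p_j(x)}$ and $\mu_{w_j}$ are locally bounded. So a subsequence converges almost everywhere, and weakly in $W^{1,q}_{\rm loc}$ for $q<p$, to some $W\in W^{1,p}_{\rm loc}$. Let $T_\sigma$ be truncation at height $\sigma$, let $\zeta$ be a cutoff, and let $V$ be smooth. Testing with $\zeta T_\sigma(w_j-V)$ gives
\begin{multline*}
\limsup_{j\to\infty}\int\zeta\,\big(A_j(x,Dw_j)-A_j(x,DV)\big)\cdot DT_\sigma(w_j-V)\ud x\\
\le C\sigma+C\int\zeta\abs{DV}^{p-1}\abs{DW-DV}\ud x .
\end{multline*}
Let $V\to W$ in $W^{1,p}_{\rm loc}$ and then $\sigma\to0$. By strict monotonicity, $Dw_j\to DW$ in measure. The fields $A_j(x,Dw_j)$ are locally equi-integrable, so they converge in $L^1_{\rm loc}$.
\end{proof}

In the next two lemmas, $w$ is a subsolution of a $\delta$-flat operator in $B_8$, $\ell$ is affine, $\gamma$ is small, and
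\begin{equation}\label{eq:flat}
\abs{w-\ell}\le\beta\ \text{ in }B_8,\qquad \max\{\beta,\delta,\abs{D\ell-e_n}\}\le\gamma .
\end{equation}
We write $\varpi$ for $\varpi(16)$. Let $H(t)=t^2(1+t)^{p(x)-2}$. For $\xi$ near $e_n$ and $t=\abs{\zeta-\xi}$, the usual vector inequalities read
\begin{equation}\label{eq:vec}
\begin{gathered}
(A(x,\zeta)-A(x,\xi))\cdot(\zeta-\xi)\ge cH(t),\\
\abs{A(x,\zeta)-A(x,\xi)}\le CH(t)/t,\\
\abs{A(x,\zeta)-A(x,\xi)-D_\xi A(x,\xi)(\zeta-\xi)}\le CH(t).
\end{gathered}
\end{equation}
Note also that $t\le Cs+CH(t)/s$ for $0<s\le1$.

\begin{lemma}\label{lem:lin}
{\rm(a)} Under \eqref{eq:flat}, we have
\[
A(x,Dw)=A(0,D\ell)+\LL(Dw-D\ell)+E,
\]
and, for each $R<8$,
\[
\int_{B_R}\abs{Dw-D\ell}\ud x+\mu_w(B_R)\le C(\beta+\varpi),\qquad
\int_{B_R}\abs E\ud x\le C(\gamma\beta+\varpi).
\]

{\rm(b)} Consider a sequence with $\gamma_j\to0$ and $\varpi_j/\beta_j\to0$. Along a subsequence, $F_j=(w_j-\ell_j)/\beta_j\to F$ in $L^1_{\rm loc}(B_8)$ and $\mu_{w_j}/\beta_j\to LF$ weakly. In any open set where $F$ is continuous, $(F_j-F)_+\to0$ locally uniformly. In any open set that eventually misses $K_{w_j}$, we have $F_j\to F$ locally uniformly.
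\end{lemma}

\begin{proof}
Let $q=p_0+1$ and $k\ge-2$, and let $\zeta$ be a cutoff between concentric balls of radii $r<R$. Subtract the constant field $A(0,D\ell)$ and test with $\zeta^q(w-\ell-k\beta)_+$. By \eqref{eq:vec} and Young's inequality,
\begin{equation}\label{eq:cac}
\int_{E_{k,r}}H(\abs{Dw-D\ell})\ud x\le\frac{C(\beta+\varpi)^2}{(R-r)^q}\,\abs{E_{k,R}},
\end{equation}
where $E_{k,r}$ is the part of the ball of radius $r$ in which $w-\ell>k\beta$. We have $D_\xi A(x,D\ell)=\LL+O(\gamma)$ and $A(x,D\ell)=A(0,D\ell)+O(\varpi)$. So (a) follows from \eqref{eq:vec} and \eqref{eq:cac} with $k=-2$. The first assertion of (b) follows from (a).

For $k'>k$, \eqref{eq:cac} and the Sobolev inequality in $W^{1,1}$ give
\[
(k'-k)\abs{E_{k',r}}^{1-1/n}\le C(R-r)^{-q}\abs{E_{k,R}},
\]
uniformly in $j$. If $F<k$ in the larger ball, then $\abs{E_{k,R}}\to0$ as $j\to\infty$. De Giorgi's iteration then shows that $(F_j-k)_+\to0$ uniformly in the ball of half the radius. Outside $K_{w_j}$ the same argument applies to $-F_j$.
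\end{proof}

The third lemma is where the absence of violations is used.

\begin{lemma}\label{lem:app}
For every $\sigma>0$ there are $\gamma>0$ and $C_\sigma$, depending only on $n,p_0,\sigma$, with the following property. If $w$ is pinned and satisfies \eqref{eq:flat}, then there is an $L$-harmonic function $h$ with
\[
\sup_{B_4}\abs{w-h}\le\sigma\beta+C_\sigma(\varpi+\nu)
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $K_w\cap B_5=\emptyset$, and $\nu=0$.
\item[(ii)] There is no violation with radius at most $1$ and slope in $[1/2,2]$, and $\nu=\kappa$.
\item[(iii)] There is no violation with radius at most $1$ and slope in $[1+\kappa,2]$, and
\[
\nu=\kappa+\norm{\partial_n(w*\eta)-1}_{L^2(\Pi\cap B_6)},
\]
where $\Pi$ is the horizontal hyperplane through a point of $K_w\cap B_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\gamma_j\to0$ and constants tending to infinity. Since $h=\ell_j$ does not work, $\varpi_j+\nu_j=o(\beta_j)$. It suffices to show that the limit $F$ of Lemma \ref{lem:lin} is $L$-harmonic in $B_5$ and that the convergence is locally uniform there. In case (i) this is contained in that lemma.

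In the other cases we may assume that $K_{w_j}$ meets $B_5$. Since $w_j$ is pinned, the sets $K_{w_j}$ concentrate on a horizontal hyperplane $\Pi$. We measure $x_n$ from $\Pi$. In $B_7$ we write $F=h+G$, where $Lh=0$ and $G$ is the potential of a positive measure on $\Pi$. Thus $G$ is locally bounded, $L$-subharmonic, and even in $x_n$. In case (iii), since $\partial_n(G*\eta)=0$ on $\Pi$, the relation $\nu_j=o(\beta_j)$ gives
\begin{equation}\label{eq:mean}
\lim_{j\to\infty}\frac{\partial_n\ell_j-1}{\beta_j}+\partial_nh=0\quad\text{on }\Pi\cap B_6 .
\end{equation}

Let $F_*(x)=\liminf_{j\to\infty,\,y\to x}F_j(y)$ and $G_*=F_*-h$. Then $G_*$ is lower semicontinuous and equals $G$ off $\Pi$, so it is even. Let $U$ be a ball of radius $1/2$ centered on $\Pi\cap\overline B_5$, and let $g$ be the Poisson integral for $L$ of $G|_{\partial U}$. Then $G\le g$ in $U$. If $G_*\ge g$ in $U$, then $F$ is $L$-harmonic and $F_*\ge F$ in $U$, and Lemma \ref{lem:lin} gives locally uniform convergence there.

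Suppose instead that $G_*<g$ somewhere in $U$. Approximating the boundary values from below, we find an even $L$-harmonic $g_1\in C(\overline U)$ with $g_1\le G_*$ on $\partial U$ and $g_1>G_*$ somewhere in $U$. Put
\[
\Psi=h+g_1+t\big(x_n+\sqrt{x_n^2+\varrho^2}\,\big),\qquad0<\varrho\le1 .
\]
Fix $t>0$ so small that, for all $\varrho$, the minima of $F_*-\Psi$ over $\overline U$ lie in one compact subset of $U$. They lie on $\Pi$, because $L\Psi>0$. Along a subsequence, $F_j-\Psi$ has minimum points $x_j$ converging to such a minimum $\hat x$.

Now $D^2\Psi(\hat x)=(t/\varrho)\,e_n\otimes e_n+O(1)$, uniformly in $\varrho$. Fixing $\varrho$ small, we find $c>0$ such that, for large $j$ and all $y$ in a fixed neighborhood of $0$,
\[
w_j(x_j+y)\ge w_j(x_j)+\xi_j\cdot y+c\beta_j\big(\Lambda_0y_n^2-\abs y^2\big),
\]
where $\xi_j=D\ell_j+\beta_jD\Psi(x_j)\to e_n$. Since $L(\Lambda_0y_n^2-\abs y^2)=2$, this is a violation with radius $\kappa_j\abs{\xi_j}/(c\beta_j)\to0$. That contradicts (ii). In case (iii), \eqref{eq:mean} gives
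\[
\abs{\xi_j}\ge\xi_j\cdot e_n=1+\beta_j(t+o(1))\ge1+\kappa_j,
\]
which is again a contradiction.
\end{proof}

Let $\beta(y,s)=s^{-1}\min_\ell\sup_{B(y,s)}\abs{w-\ell}$, where $\ell$ ranges over affine functions.

\begin{corollary}\label{cor:dec}
Let $\eps$ and $\delta$ be small, and let $w$ be a pinned subsolution of a $\delta$-flat operator in $B_{10}$. Suppose that $w$ has no violation with radius at most $s_1\le1$ and slope in $[1/2,2]$. Then, for $y\in\overline B_1$ and $s(y)<s\le s_1$,
\[
\beta(y,s)\le C(s/s_1)^\alpha\beta(y,s_1)+C(\kappa+\delta),
\]
and the minimizing $\ell$ has $\abs{D\ell-e_n}\le C\eps$. Here $C$ and $\alpha>0$ depend only on $n,p_0$.
\end{corollary}

\begin{proof}
The bound on $D\ell$ follows from the definition of $s(y)$. By Lemma \ref{lem:app}(ii) and Taylor's formula for $h$,
\[
\beta(y,\lambda s)\le C(\lambda+\sigma/\lambda)\beta(y,s)+CC_\sigma(\kappa+\delta)/\lambda
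\]
for $\lambda\le1/4$. Choose $\lambda$ and then $\sigma$ so that the first coefficient is at most $1/2$, and iterate.
\end{proof}

\section{The covering estimate}\label{sec:cov}

We now prove Proposition \ref{prop:cov}. We smooth $w$ at a variable scale, flatten the zero set of the smoothed function, and derive a closed system of $L^2$ estimates. The key point is that the smoothed measure is almost even across the zero set. This makes the normal derivative in Lemma \ref{lem:app}(iii) small.

Put $\vt=\sqrt\eps$, $\gamma_1=\vt^3$, $\ee=\eps_0+\kappa+\delta$, $K=K_w$, and $K_1=K\cap\overline B_1$. Constants $C$ depend only on $n,p_0$. Constants $C_\sigma$ may also depend on $\sigma$, and $C_*$ on both $\sigma$ and $\vt$. At the end we choose $\sigma$ small, and then $\vt$ small.

\subsection*{The smoothing radius}
For $y\in K_1$ we have $\abs{y_n}\le\eps_0$, so $s(y)\le2\eps_0/\eps\le2\vt$. The function
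\[
\rho_1(x)=\max\Big\{t,\ \vt\dist(x,K_1),\ \sup_{y\in K_1}\big(s(y)-\vt\abs{x-y}\big)\Big\}
\]
is $\vt$-Lipschitz. A Whitney partition of unity gives a smooth $\rho$ with
\[
\rho_1/2\le\rho\le2\rho_1,\qquad\abs{D\rho}+\rho\abs{D^2\rho}\le C\vt .
\]
Let $x\in B_4$, and let $y\in K_1$ be nearest to $x$. Then $\abs{x-y}\le\rho_1(x)/\vt$ and $s(y)\le2\rho_1(x)$. The definition of $s(y)$, used with radius $2\rho_1(x)/\vt\le8$, gives
\begin{equation}\label{eq:vflat}
\abs{w(\hat x)-(\hat x_n-y_n)}\le4\vt\rho(x)\qquad\text{for }\hat x\in B(x,50\rho(x)).
\end{equation}

Write $\beta(x)=\beta(x,8\rho(x))$, with minimizer $\ell_x$, and let $\beta_0(x)=\beta(x,\rho(x))$ and $\hat\varpi(x)=\varpi(16\rho(x))$. By \eqref{eq:vflat}, $\beta+\abs{D\ell_x-e_n}\le C\vt$. So Lemmas \ref{lem:lin} and \ref{lem:app} apply in $B(x,8\rho)$, after dilation, with $\gamma=C\vt$. Comparing affine approximations along chains of overlapping balls, we get
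\begin{equation}\label{eq:chain}
\beta(x)^2\le C\avg_{B(x,10\rho)}\beta_0^2\le C\avg_{B(x,10\rho)}\beta^2 .
\end{equation}

\subsection*{The smoothed equation}
Let $J_0=A(\cdot,Dw)$, and define
\begin{align*}
v(x)&=\int w(x+\rho(x)y)\,\eta(y)\ud y,\\
J(x)&=\int\big[(1+y\cdot D\rho)I-y\otimes D\rho\big]J_0(x+\rho(x)y)\,\eta(y)\ud y .
\end{align*}
The matrix in brackets is the adjugate of the differential of $x\mapsto x+\rho(x)y$. So the Piola identity gives
\begin{equation}\label{eq:divJ}
\diver J(x)=\int\Big(1+\frac{(y-x)\cdot D\rho}{\rho}\Big)\rho^{-n}\eta\Big(\frac{y-x}{\rho}\Big)\ud\mu_w(y).
\end{equation}
Let $w_x$ be the mollification of $w$ with the fixed radius $\rho(x)$. Both smoothings preserve affine functions. Subtracting $\ell_x$ and differentiating the kernels, we obtain in $B(x,\frac{13}2\rho)$
\begin{equation}\label{eq:v}
\begin{gathered}
\rho^{-1}\abs{v-\ell_x}+\abs{Dv-D\ell_x}+\rho\abs{D^2v}\le C\beta(x),\\
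\abs{D(v-w_x)}+\rho\abs{D^2(v-w_x)}\le C\vt\beta(x).
\end{gathered}
\end{equation}
The map $J_0\mapsto J$ preserves constant fields. By Lemma \ref{lem:lin}(a), near $x$ we therefore have $J=A(x,D\ell_x)+\LL(Dv-D\ell_x)+R_x$, where
\[
\abs{R_x}+\rho\abs{DR_x}\le C(\vt\beta+\hat\varpi).
\]
Here the constant vector $A(x,D\ell_x)$ equals $e_n+\LL(D\ell_x-e_n)$ up to an error of at most $C(\delta+\vt\abs{D\ell_x-e_n})$.

Since $\abs{Dv-e_n}\le C\vt$, we may use $(x',\tau)=(x',v(x))$ as coordinates. Let $z=v-x_n$, regarded as a function of $(x',\tau)$. Then
\[
D'z=D'v/v_n,\qquad z_\tau=1-1/v_n,
\]
and $\abs{D^2z}$ is comparable to $\abs{D^2v}$. In the new coordinates, the field $(J',J\cdot Dv)/v_n$ has divergence $g=(\diver J)/v_n$. Expanding about $Dv=e_n$, we can write this field as $e_n+\LL Dz+G$. Thus
\begin{equation}\label{eq:z}
\begin{gathered}
\diver(\LL Dz+G)=g,\\
\abs G\le C(\delta+\vt\abs{Dz}+\vt\beta),\qquad\rho\abs{DG}\le C(\vt\beta+\hat\varpi).
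\end{gathered}
\end{equation}
Since $w$ is pinned, $g$ is supported in $\{\abs\tau\le2\rho\}$. Moreover,
\begin{equation}\label{eq:odd}
\abs{g(x',\tau)-g(x',-\tau)}\le C\vt(\beta+\hat\varpi)/\rho .
\end{equation}
Indeed, by \eqref{eq:vflat} the nearby part of $K$ lies within $C\vt\rho$ of a horizontal hyperplane. The two points are mirror images in that hyperplane, up to an error $C\vt\rho$. So their kernels in \eqref{eq:divJ} differ on $K$ by at most $C\vt\rho^{-n}$, and \eqref{eq:odd} follows from Lemma \ref{lem:lin}(a).

For $2\le\abs x\le4$ we have $\rho\ge\vt/2$. There $\beta,z,Dz,D^2z,G,DG$, and $g$ are all bounded by $C_*\ee$. We multiply $z$ and $G$ by a cutoff that equals $1$ on $B_{7/3}$ and is supported in $B_{8/3}$. This changes the estimates below only by $C_*\ee^2$, and we keep the same notation.

\subsection*{The quantities to be estimated}
Let $d=\abs\tau+\rho$ and $\cT=\{\abs\tau\le10\rho\}$. Put
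\[
\norm f^2=\int_{B_3}f^2\,\frac d{\rho^2}\ud x,\qquad
N^2=\int_{\tau=0}z_\tau^2\ud x',\qquad T^2=\int_{\tau=0}\abs{D'z}^2\ud x',
\]
and $X^2=\norm\beta^2+N^2+T^2$. This is finite, since $\rho\ge t/2$. We will show that $X\le C_*\ee$.

On a vertical line, $\cT$ has length comparable to $\rho(x',0)$. Both $d$ and $\rho$ are comparable to $\abs\tau+\rho(x',0)$, with constants depending on $\vt$. Hence
\[
\norm{1_\cT}\le C,\qquad\norm{\hat\varpi}\le C_*\delta .
\]
By \eqref{eq:chain}, \eqref{eq:v}, \eqref{eq:z}, and integration along vertical segments,
\begin{equation}\label{eq:basic}
\begin{aligned}
\int\abs\tau\abs{D^2z}^2+\norm{1_\cT Dz}^2&\le CX^2+C_*\ee^2,\\
\int\abs\tau\abs{DG}^2+\norm{1_\cT G}^2+\int_{\tau=0}\abs G^2&\le C\vt^2X^2+C_*\ee^2 .
\end{aligned}
\end{equation}

Apply Lemma \ref{lem:app}, case (i) or (iii), in $B(x,8\rho)$. In case (iii) we have $x\in\cT$, and near $x$ the hyperplane $\Pi$ is within $C\vt\rho$ of $\{v=0\}$. Using \eqref{eq:v}, we get an $L$-harmonic $h_x$ with $\abs{w-h_x}\le\rho\,\cE(x)$ in $B(x,4\rho)$, where
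\begin{gather*}
\cE=\sigma\beta+C_\sigma\big(\vt\beta+\hat\varpi+1_\cT(\kappa+m)\big),\\
m(x)^2=\rho^{1-n}\int_{\abs{y'-x'}<6\rho}z_\tau(y',0)^2\ud y' .
\end{gather*}
Here $m$ is computed before the cutoff. By Fubini's theorem,
\begin{equation}\label{eq:E}
\norm\cE\le(\sigma+C_\sigma\vt)X+C_\sigma N+C_*\ee .
\end{equation}

This approximation has two consequences. First, $\mu_w=L(w-h_x)+\diver E$ by Lemma \ref{lem:lin}(a), so $\mu_w(B(x,2\rho))\le C\cE\rho^{n-1}$. Therefore
\begin{equation}\label{eq:g}
\abs g\le C\,1_\cT\,\cE/\rho .
\end{equation}
Second, \eqref{eq:v} and the mean value property give $\abs{D^2h_x-D^2v}\le C\cE/\rho$ in $B(x,2\rho)$. For $L$-harmonic functions,
\[
\sup_{B(x,\rho)}\abs{D^2h_x}\le C\Big(\avg_{B(x,2\rho)}\abs{D^2h_x}^{1/2}\Big)^2 .
\]
The average of $\abs v^{-1/3}$ over $B(x,2\rho)$ is at most $Cd^{-1/3}$. So Taylor's formula and H\"older's inequality give
\[
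\beta_0(x)^2\le C\cE(x)^2+C\,\frac{\rho^2}{d}\avg_{B(x,2\rho)}\abs v\abs{D^2v}^2 .
\]
With \eqref{eq:chain}, this yields
\begin{equation}\label{eq:beta}
\norm\beta^2\le C\norm\cE^2+C\int\abs\tau\abs{D^2z}^2+C_*\ee^2 .
\end{equation}

\subsection*{Two integral identities}
For $Z\in C_0^\infty(\R^n)$ we have
\[
\int\abs\tau\big(\abs{D^2Z}^2-(\Delta Z)^2\big)=2\int_{\tau=0}\abs{D'Z}^2,
\]
because the expression in parentheses equals $\partial_i\partial_j(\delta_{ij}\abs{DZ}^2-Z_iZ_j)$. We apply this to $z$, after stretching $\tau$ so that $L$ becomes $\Delta$. By \eqref{eq:z}, \eqref{eq:basic}, \eqref{eq:g}, and \eqref{eq:beta},
\begin{equation}\label{eq:one}
\norm\beta^2\le C\norm\cE^2+CT^2+C\vt^2X^2+C_*\ee^2 .
\end{equation}

The second identity is of Rellich type. Let $Z$ and a field $\Phi$ be smooth and compactly supported, and let $f=\diver(\LL DZ+\Phi)$. Put $I=(p_0-1)Z_\tau+\Phi_n$ and $Y=D'Z+\Phi'$. Since $I_\tau=f-\diver'Y$,
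\[
\int_{\tau=0}I^2=-2\int_{\tau>0}If+2\int_{\tau>0}I\diver'Y .
\]
The principal part of the last term is
\[
2(p_0-1)\int_{\tau>0}Z_\tau\Delta'Z=(p_0-1)\int_{\tau=0}\abs{D'Z}^2 .
\]
To its other parts we apply the formula
\[
\int_{\tau>0}a\,\partial_ib=-\int_{\tau>0}\tau\,(a_\tau\,\partial_ib-\partial_ia\,b_\tau),\qquad i<n .
\]
We obtain
\begin{multline}\label{eq:rel}
\Big|\int_{\tau=0}\big(I^2-(p_0-1)\abs{D'Z}^2\big)\Big|\\
\le2\int_{\tau>0}\abs I\abs f+C\int_{\tau>0}\tau\abs{D\Phi}\big(\abs{D^2Z}+\abs{D\Phi}\big).
\end{multline}

First use \eqref{eq:rel} for the odd part of the equation:
\[
Z=z(\tau)-z(-\tau),\qquad\Phi=\big(G'(\tau)-G'(-\tau),\,G_n(\tau)+G_n(-\tau)\big).
\]
Then $f=g(\tau)-g(-\tau)$. On $\{\tau=0\}$ we have $D'Z=0$ and $I=2(p_0-1)z_\tau+2G_n$. By \eqref{eq:odd} and \eqref{eq:basic},
\begin{equation}\label{eq:two}
N^2\le C\vt X^2+C_*\ee^2 .
\end{equation}
Next use \eqref{eq:rel} with $Z=z$ and $\Phi=G$. By \eqref{eq:basic}, \eqref{eq:g}, and \eqref{eq:two},
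\begin{equation}\label{eq:three}
T^2\le CX\norm\cE+C\norm\cE^2+C\vt X^2+C_*\ee^2 .
\end{equation}
By \eqref{eq:E} and \eqref{eq:two}, $\norm\cE\le(\sigma+C_\sigma\sqrt\vt)X+C_*\ee$. Combining \eqref{eq:one}, \eqref{eq:two}, and \eqref{eq:three}, we get
\[
X^2\le\big(C\sigma+C_\sigma\sqrt\vt\big)X^2+C_*\ee^2 .
\]
For small $\sigma$, and then small $\vt$, this gives $X\le C_*\ee$.

\subsection*{The covering}
Let $y\in K_1$ and $s(y)>t$. There is $\hat y\in K_1$ with $s(\hat y)-\vt\abs{y-\hat y}\ge\rho_1(y)/2$. Then $\abs{y-\hat y}<s(\hat y)/\vt$ and
\[
s(\hat y)\le\rho_1(\hat y)\le2s(\hat y).
\]
By Vitali's lemma, we can select such points $y_i$ so that the balls $B(y_i,s(y_i)/\vt)$ are disjoint, and the balls with radii $r_i=5s(y_i)/\vt$ cover all the points $y$.

By continuity, the supremum of $\abs{w(x)-(x-y_i)\cdot e_n}$ over $B(y_i,s(y_i))$ equals $\eps s(y_i)$. Since $w(y_i)=0$, it follows from \eqref{eq:v} that $\beta+\abs{Dz}\ge\eps/C$ throughout $B(y_i,s(y_i)/4)$. This ball is contained in $\cT$. Hence
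\[
\sum_is(y_i)^{n-1}\le C\eps^{-2}\big(\norm\beta^2+\norm{1_\cT Dz}^2\big)\le C_*\ee^2 .
\]
This proves Proposition \ref{prop:cov}. \qed

\section{An application: a boundary point lemma in arbitrary open sets}

Under a square Dini condition, the boundary point lemma may fail at a given point of a smooth boundary. It still holds at a dense set of points, and this needs no regularity of the boundary. Nadirashvili \cite{Nad} proved a statement of this kind for equations in non-divergence form, under a cone condition.

\begin{theorem}\label{thm:hopf}
Let $p\in(1,\infty)$ be constant, and let $M$ be square Dini continuous in $\Omega$. Let $U\subset\Omega$ be open, and let $u$ be a positive solution of \eqref{eq:main} in $U$ that vanishes continuously on $\Omega\cap\partial U$. Then the points $y$ at which
\[
\limsup_{U\ni x\to y}\frac{u(x)}{\abs{x-y}}>0
\]
are dense in $\Omega\cap\partial U$.
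\end{theorem}

\begin{proof}
Suppose that a ball in $\Omega$ centered on $\partial U$ contains no such point. Extend $u$ by zero. The extension is differentiable at all its zeros in the ball, so it is a solution there by Theorem \ref{thm:main}. It is nonnegative, vanishes at the center, and is not identically zero. This contradicts Harnack's inequality.
\end{proof}

\section{Sharpness of the conditions}\label{sec:ex}

The following examples show that Theorems \ref{thm:main} and \ref{thm:hopf} are sharp.

\begin{theorem}\label{thm:ex}
Let $n\ge2$.

{\rm(a)} Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(r)^2\ud r/r=\infty$. There are $b\colon\R^n\to[1/2,2]$ with modulus $\omega$ and a nonnegative $u\in C^1(\R^n)$ such that $\diver(bDu)=0$ in $\{u>0\}$, but not in $\R^n$.

{\rm(b)} There are a $\log$-H\"older continuous exponent $p$, with $\sup\abs{p-2}$ as small as we please, and a nonnegative $u\in C^{1,\alpha}_{\rm loc}(\R^n)$ that solves \eqref{eq:px} in $\{u>0\}$, but not in $\R^n$.
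\end{theorem}

By adding dummy variables, it suffices to work in the plane, where we write $z=\sigma+it$. The building block is an orthogonal change of coordinates that corrugates the real axis and stretches it at every point.

\begin{lemma}\label{lem:block}
For small $\beta>0$ there are a diffeomorphism $f$ of $\mathbb C$ and a smooth real function $a$ with $\norm{f-\mathrm{id}}_{C^2}+\norm{a-1}_{C^1}\le C\beta$ such that
\begin{enumerate}
\item $f(z)=z$ for $t\ge2$, and $a-1$ is supported in $\{1<t<2\}$;
\item $f_t=iaf_\sigma$ for $t\ge-1$; in particular, $f$ is holomorphic for $\abs t<1$;
\item $\log\abs{f'(z)}\ge\beta^2/5-C\beta\abs t$ for $\abs t<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=1+\beta\chi_1(t)\cos\sigma+\beta^2\chi_2(t)\cos2\sigma$, with real $\chi_1,\chi_2\in C_0^\infty(1,2)$. For small $\beta$, solve the complex characteristic equation
\[
Z'(s)=-i\big(a(Z(s)-is,s)-1\big),\qquad Z(t)=\sigma+it,
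\]
and set $f(\sigma+it)=Z(2)$. This function is smooth in $(t,\beta)$, holomorphic in $\sigma$, and constant along characteristics. Hence (1) and (2) hold. We cut off $f-\mathrm{id}$ in the strip $-2<t<-1$. By periodicity in $\sigma$, the bounds are uniform.

Choose $\chi_1$ with $\int\chi_1e^{\pm s}\ud s=1$. For $\abs t<1$, expansion in $\beta$ gives $f=z-i\beta\cos z+\beta^2f_2(z)+O(\beta^3)$, where
\begin{multline*}
f_2(z)=\iint_{s'<s}\chi_1(s)\chi_1(s')\sin(z-is)\cos(z-is')\ud s'\ud s\\
-i\int\chi_2(s)\cos2(z-is)\ud s .
\end{multline*}
Up to a constant, the double integral is a combination of $e^{\pm2iz}$ with purely imaginary coefficients. The last term can be made any such combination, by prescribing $\int\chi_2e^{\pm2s}\ud s$. We arrange that $f_2=\frac18\sin2z+\text{const}$. On the real axis,
\[
\abs{f'}^2=1+\beta^2\big(\sin^2\sigma+\tfrac12\cos2\sigma\big)+O(\beta^3)=1+\tfrac12\beta^2+O(\beta^3).
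\]
Since $\abs{f''}\le C\beta$, (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $r_k=q^{-k}$, where $q$ is a large absolute constant. Let $\beta_1\ge\beta_2\ge\dots$ be small positive numbers with $\sum\beta_k^2=\infty$. Put $f_k(z)=r_kf(z/r_k)$ and $a_k(z)=a(z/r_k)$, where $f$ and $a$ correspond to $\beta_k$. Let $F_k=f_1\circ\dots\circ f_k$.

On the strip $I_k=\{2r_{k+1}\le t\le2r_k\}$ we have $F_j=F_k$ for $j\ge k$. So $F=\lim F_k$ is a diffeomorphism of the upper half-plane onto an open set $U$. It is the identity for $t\ge2r_1$, and $\abs{F(z)-z}\le C$. In particular, $U\ne\mathbb C$.

Let $z\in I_k$, $j<k$, and $z_j=f_{j+1}\circ\dots\circ f_k(z)$. Then
\[
\abs{\operatorname{Im}z_j}/r_j\le2q^{j-k}+C\beta_j/q<1 .
\]
Hence $F_{k-1}$ is holomorphic near $f_k(z)$, and $F_t=ia_kF_\sigma$ on $I_k$. For large $q$, Lemma \ref{lem:block} gives $\log\abs{f_j'(z_j)}\ge\beta_j^2/10-Cq^{j-k}$. By the chain rule,
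\begin{equation}\label{eq:DF}
\abs{F_\sigma}\ge c\exp\Big(\frac1{10}\sum_{j<k}\beta_j^2\Big),\qquad\abs{D^2F}\le\frac C{r_k}\abs{F_\sigma}\qquad\text{on }I_k .
\end{equation}

Write $F^{-1}=\psi+iu$ in $U$, and set $u=0$ outside $U$. Let $b=a_k\circ F^{-1}$ on $F(I_k)$, and $b=1$ elsewhere. The vectors $F_\sigma$ and $F_t$ are orthogonal, so $Du=F_t/\abs{F_t}^2$ and $D\psi=F_\sigma/\abs{F_\sigma}^2$. Thus $bDu=iD\psi$, which is divergence free in $U$.

As $x\to\partial U$ we have $u(x)\to0$, and $Du(x)\to0$ by \eqref{eq:DF}. Hence $u\in C^1(\R^2)$. Since $u\ge0$ vanishes somewhere but not identically, Harnack's inequality shows that $\diver(bDu)\ne0$ in $\R^2$.

(a) We have $b-1=\sum b_k$, where the smooth functions $b_k$ have disjoint supports, $\abs{b_k}\le C\beta_k$, and $\abs{Db_k}\le C\beta_k/r_k$. Choose $\beta_k=c_0\,\omega(r_k)$; then $\sum\beta_k^2=\infty$. By concavity,
\[
\abs{b(x)-b(y)}\le Cc_0\sup_k\,\omega(r_k)\min\{1,\abs{x-y}/r_k\}\le\omega(\abs{x-y})
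\]
if $c_0$ is small.

(b) Take all $\beta_k$ equal to one small number. By \eqref{eq:DF}, there is $\alpha\in(0,1)$ such that
\[
\abs{Du}\le Cr_k^\alpha,\qquad\abs{D^2u}\le C\abs{Du}/r_k\qquad\text{on }F(I_k).
\]
Since $u$ is Lipschitz and comparable to $r_k$ on $F(I_k)$, it follows that $Du\in C^\alpha$. For small $\lambda>0$, define
\[
p=2+\frac{\log b}{\log\abs{\lambda Du}}\quad\text{in }U,\qquad p=2\quad\text{outside }U .
\]
Then $\abs{\lambda Du}^{p-2}\lambda Du=\lambda bDu$ everywhere. So $\lambda u$ solves \eqref{eq:px} in $U$, but not in $\R^2$.

On $F(I_k)$ we have $-\log\abs{\lambda Du}\ge ck+\frac12\log(1/\lambda)$. Therefore $p\to2$ uniformly as $\lambda\to0$. Moreover, $p-2=\sum p_k$, with disjoint supports, $\abs{p_k}\le C/k$, and $\abs{Dp_k}\le C/(kr_k)$. It follows that
\[
\abs{p(x)-p(y)}\le C\sup_k\frac1k\min\Big\{1,\frac{\abs{x-y}}{r_k}\Big\}\le\frac{C}{\log(e+1/\abs{x-y})}.\qedhere
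\]
\end{proof}

\begin{remark}
The examples use conformal invariance, and their exponent equals $2$ on the zero set. They show that \eqref{eq:hyp} is sharp for the class \eqref{eq:main}. We have not constructed examples near other values of $p$.
\end{remark}

\end{document}
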